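\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{corol}{Corollary}
\newtheorem*{fact}{Fact}
\newtheorem*{rmk}{Remark}

\newcommand{\Lam}{\Lambda^{001}}
\newcommand{\sysS}{\mathtt{S}}
\newcommand{\sysD}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sub}{\leqslant}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\lfloor #1\rfloor}
\newcommand{\dom}{\mathtt{dom}}
\newcommand{\Arg}{\mathtt{Arg}}
\newcommand{\Use}{\mathtt{Use}}
\newcommand{\suc}{\mathtt{succ}}

\title{Infinitary Intersection Types without Approximability:\\
Which Validity Conditions Answer Klop's Question?}
\author{Claude}
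\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vial proved that a term of the infinitary calculus $\Lam$ is weakly normalizing iff it has an unforgetful and \emph{approximable} derivation with sequence types. We show that approximability can be replaced by \emph{tameness}: no infinite path, in the derivation or in its types, keeps the same target type variable. The theorem then holds for sequences, multisets and sets alike, even with subtyping. For finite terms, tameness only restricts the set of types.

This condition is optimal among those that depend only on targets and are closed under inverse homomorphisms, and we classify all of them. Such a condition is sound iff it rejects the constant infinite paths. It is complete iff it accepts a tree of an explicit shape, a \emph{staircase}. We also show that one fixed type can replace unforgetfulness, and that finite intersections never suffice.
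\end{abstract}

\section{Introduction}

A $\lambda$-term is \textbf{head normalizing (HN)} when head reduction brings it to a \textbf{head normal form (HNF)} $\lambda x_1\ldots x_p.y\,t_1\ldots t_q$. It is \textbf{hereditarily head normalizing (HHN)} when, coinductively, $t_1,\ldots,t_q$ are HHN too, \textit{i.e.} when its B\"ohm tree is free of $\bot$. In the infinitary calculus $\Lam$ of Kennaway, Klop, Sleep and de Vries \cite{KKSV}, these are the \textbf{weakly normalizing (WN)} terms.

Intersection types characterize head normalization and the existence of a finite normal form \cite{CDV,Kri93}. Klop asked for a similar result on HHN terms. Tatsuta \cite{Tat} proved that they are not recursively enumerable, which rules out finitary systems. He also characterized them as the terms having all the types of a countable family.

Vial \cite{Vial17,Vial21} answered the question with a coinductive system $\sysS$, in which intersections are sequences. His theorem says that a term of $\Lam$ is WN iff it has a derivation that is \textbf{unforgetful} and \textbf{approximable}. The first condition restricts the empty intersections of the conclusion. The second asks the derivation to be a join of finite derivations, and it is the reason for using sequences instead of multisets. It cannot just be dropped, since the coinductive rules type every term \cite{Vial18}. Vial asks for alternatives to it in the conclusion of \cite{Vial17}.

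The closest later result is due to Cerda and Dal Lago \cite{CDL1,CDL2}, who characterize the \emph{finite} HHN terms with no validity condition on derivations. To do so, they enrich the system. Arrows and contexts carry grades in the tropical semiring, the rules compute with these grades, and infinite types must be locally finite and guarded by positive grades, in the spirit of Nakano's modality \cite{Nak}.

\subsubsection*{Contributions}

We use the ordinary typing rules, on the whole of $\Lam$. The \textbf{target} of a type $F_1\to\cdots\to F_n\to\alpha$ is $\alpha$, and its \textbf{components} are the members of the intersections $F_i$. A derivation is \textbf{tame} if the target is constant along no infinite path, where a path goes either from judgments to their premises or from types to their components.

\begin{itemize}
\item A term is WN iff it has a tame unforgetful derivation (Theorem~\ref{thMain}). This holds in $\sysS$, with multisets, with idempotent intersections, and with subtyping. For finite terms, it is enough that the types be tame. The theorem implies Vial's (Appendix~\ref{appApprox}).
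\item We call \textbf{shadow condition} any validity condition that only looks at targets and is closed under inverse homomorphisms. For instance, one may forbid any set of finite or infinite words along paths. We determine all the sound shadow conditions and all the complete ones (Theorem~\ref{thClass}). It follows that tameness is the weakest sound one, that forbidding finite words is enough, and that no parity condition on targets works.
\item With subtyping and infinite arities, unforgetfulness can be removed too. There is a type $H_0$ whose finite closed inhabitants, in the inductive system over tame types, are exactly the finite closed HHN terms (Theorem~\ref{thMain}).
\item No set of types with finite intersections characterizes the finite HHN terms, even if it is not effective and its types have infinite depth (Theorem~\ref{thFinite}).
\end{itemize}

Soundness is proved by realizability, as in \cite{Kri93}. Completeness adapts de Carvalho's correspondence \cite{dC} between non-idempotent derivations and runs of Krivine's machine \cite{Kri07}. Indexing types by depth in the B\"ohm tree is an idea already present in \cite{Tat,CDL1}.

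\subsubsection*{Outline}

Examples are given in \S\,\ref{secInf} and definitions in \S\,\ref{secSys}. We prove subject reduction in \S\,\ref{secDyn} and the soundness of tameness in \S\,\ref{secSound}. In \S\,\ref{secRun}, we type the WN terms. In \S\,\ref{secChar}, we exhibit a term that is the hardest to type, and we prove the theorems.

\section{Informal Discussion}
\label{secInf}

In this section only, intersections are written as multisets.

\subsection{Telling a Fixpoint from a Loop}

Let $\Delta=\lambda x.xx$ and $\Delta_f=\lambda x.f(xx)$. The term $\Omega=\Delta\Delta$ is not HN, whereas $\Delta_f\Delta_f$ converges to the normal form $f^\omega=f(f(\ldots))$. If $f$ has type $[\alpha]\to\alpha$, both terms are typed by means of the same type $\gamma=[\gamma,\gamma,\ldots]\to\alpha$. So it seems that types cannot separate them.

They can, if we use more type variables. Give $f$ all the types $[\alpha_{n+1}]\to\alpha_n$ and set
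\[G_n=[G_{n+1},G_{n+2},\ldots]\to\alpha_n .\]
From $x:[G_{n+1},G_{n+2},\ldots]$ we get $xx:\alpha_{n+1}$ and $f(xx):\alpha_n$. Hence $\Delta_f$ has every type $G_n$, and $\Delta_f\Delta_f:\alpha_0$. When the $\alpha_n$ are distinct, the target changes along every path of $G_0$. It never changes in $\gamma$.

\subsection{What Cannot Be Forbidden}

The type $G_m$ is a component of $G_n$ for \emph{every} $m>n$. So every subsequence of $\alpha_1\alpha_2\ldots$ can be read along a path of $G_0$. If we used only finitely many variables, one of these subsequences would be constant.

Now slow the term down, so that it goes $k$ times through its loop between two outputs of $f$, for $k=1,2,\ldots$. The silent iterations do not change the target. We thus expect to read all the subsequences of a word $\alpha_1\,\alpha_2\alpha_2\,\alpha_3\alpha_3\alpha_3\ldots$ in its types. We shall prove that these paths are unavoidable, and that no WN term needs any other.

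\subsection{Infinite Terms}

Let $I=\lambda x.x$. The term $I^\omega=I(I(\ldots))$ is in $\Lam$ and head-reduces to itself. It has a coinductive derivation that only uses the finite types $\alpha$ and $[\alpha]\to\alpha$. This derivation has an infinite branch with constant target. This is why we treat the branches of derivations like those of types.

\section{Two Type Systems}
\label{secSys}

\subsection{Infinitary Terms}

The set $\Lam$ consists of the possibly infinite $\lambda$-terms in which each infinite branch enters the argument of an application infinitely often. It is closed under substitution. We take the set of term variables to be uncountable, so that fresh variables always exist.

A reduction sequence is \textbf{strongly converging} if it is finite, or if the number of arguments entered to reach the contracted redex tends to infinity. A term is WN if such a sequence leads from it to a normal form.

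Every term of $\Lam$ is a HNF or has a head redex. It is HN if its head reduction terminates. The HHN terms form the greatest set $\mathcal H$ such that the head reduction of each $t\in\mathcal H$ ends with some $\lambda x_1\ldots x_p.y\,t_1\ldots t_q$ where all the $t_i$ are in $\mathcal H$. We use one result of infinitary rewriting.

\begin{fact}[\cite{KKSV}; see also \cite{Vial21,CV}]
A term of $\Lam$ is WN iff it is HHN.
\end{fact}

\subsection{Types}

Let $\mathscr X$ be a countably infinite set of type variables. Types and sequence types are defined coinductively.
\begin{itemize}
\item A \textbf{sequence type} $F=(k\cdot S_k)_{k\in K}$ is a family of types, its \textbf{members}, indexed by a set $K$ of integers $\geqslant2$ called \textbf{tracks}.
\item A \textbf{type} $T=F_1\to F_2\to\cdots\to\alpha$ is given by a list of sequence types $\dom_i(T)=F_i$ and a \textbf{target} $\alpha\in\mathscr X$. The length of the list, at most $\omega$, is the \textbf{arity} of $T$.
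\end{itemize}
The \textbf{components} of $T$ are the members of the $F_i$. We write $F\to T$ for the type obtained by putting $F$ in front of the list of $T$. The types of \cite{Vial17} are those in which all arities are finite, hereditarily. Infinite arities will only be needed for the type $H_0$.

\textbf{Subtyping} is the greatest relation $\sub$ such that, whenever $S\sub T$, the types $S$ and $T$ have the same target and arity, and $\dom_i(T)\sub\dom_i(S)$ for all $i$. Here $F\sub F'$ means that for each member $S'$ of $F'$, some member of $F$ is $\sub S'$. By coinduction, $\sub$ is reflexive and transitive. Moreover,
\[F\to U\sub F'\to U'\quad\text{iff}\quad F'\sub F\text{ and }U\sub U'.\]

The \textbf{positive} and the \textbf{negative} types form the greatest pair of sets such that:
\begin{itemize}
\item all the components of a positive type are negative;
\item all the components of a negative type $T$ are positive, and no $\dom_i(T)$ is empty.
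\end{itemize}

\subsection{Derivations}

A \textbf{context} maps term variables to sequence types, all but countably many of them empty. A judgment $\Gamma\vdash t:T$ is \textbf{unforgetful} if $T$ is positive and all the members of $\Gamma$ are negative. This is the notion of \cite[\S\,2.1]{Vial17}. A derivation is unforgetful if its conclusion is.

Vial's \textbf{system $\sysS$} uses types with hereditarily finite arities and the following rules, read coinductively:
\[
\dfrac{}{x:(k\cdot T)\vdash x:T}\qquad\qquad
\dfrac{C,x:F\vdash t:T}{C\vdash\lambda x.t:F\to T}
\]
\[
\dfrac{C\vdash t:(k\cdot S_k)_{k\in K}\to T\qquad(D_k\vdash u:S_k)_{k\in K}}{C\uplus\biguplus_{k\in K}D_k\vdash tu:T}
\]
In the last rule, the contexts must use disjoint sets of tracks for each variable.

\textbf{System $\sysD$} uses all types and is much more permissive. It allows weakening, contraction and subtyping, in the style of \cite{BCD}. Its rules are also read coinductively:
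\[
\dfrac{S\text{ member of }\Gamma(x)\qquad S\sub T}{\Gamma\vdash x:T}\ \mathtt{ax}\qquad\qquad
\dfrac{\Gamma,x:F\vdash t:U\qquad F\to U\sub T}{\Gamma\vdash\lambda x.t:T}\ \mathtt{abs}
\]
\[
\dfrac{\Gamma\vdash t:(k\cdot S_k)_{k\in K}\to U\qquad(\Gamma\vdash u:S_k)_{k\in K}\qquad U\sub T}{\Gamma\vdash tu:T}\ \mathtt{app}
\]
The \textbf{types of a derivation} are the right-hand types of its judgments and the members of its contexts. In both systems, a derivation typing a finite term has finite height.

Every derivation of $\sysS$ can be regarded as a derivation of $\sysD$ with the same tree, conclusion and types. It suffices to replace each context by the root context, extended with the sequence types abstracted on the way from the root. Indeed, in $\sysS$, each member of a context is passed towards the root until it reaches the root or its binder.

\subsection{Shadows and Validity Conditions}

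A \textbf{forest} is a disjoint union of rooted trees whose vertices are labelled in $\mathscr X$. A \textbf{path} starts at any vertex and goes from parents to children. A forest $A$ \textbf{maps to} a forest $B$ if there is a function from $A$ to $B$ that preserves labels and the child relation. It need not be injective or preserve roots.

The \textbf{tree of a type} has a root labelled by its target, with the trees of its components as immediate subtrees. The \textbf{tree of a derivation} has one vertex for each judgment, labelled by the target of the right-hand type, whose children are the premises.

\begin{defi}
\begin{itemize}
\item The \textbf{shadow} of a derivation is the disjoint union of its tree and of the trees of its types.
\item A \textbf{shadow condition} is a class $\cC$ of forests such that any forest that maps to an element of $\cC$ is in $\cC$. A derivation is \textbf{$\cC$-valid} if its shadow is in $\cC$.
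\end{itemize}
\end{defi}

For example, let $L$ be any set of finite or infinite words over $\mathscr X$. The forests in which no path spells a word of $L$ form a shadow condition.

\begin{defi}
\begin{itemize}
\item A \textbf{ray} is a single infinite path whose vertices all have the same label. A forest is \textbf{tame} if no ray maps to it. A type is tame if its tree is, and a derivation is tame if its shadow is.
\item A \textbf{staircase word} is a word $w=w_1w_2\ldots$ of the form $\alpha_1\alpha_2^2\alpha_3^3\ldots$, where the $\alpha_k$ need not be distinct. Its $k$-th \textbf{block} is the factor $\alpha_k^k$.
\item The \textbf{staircase} $\Sigma_w$ is the forest of the non-empty finite sets $J$ of positive integers. The label of $J$ is $w_{\max J}$, and its children are the sets $J\cup\{j\}$ with $j>\max J$.
\end{itemize}
\end{defi}

The paths of $\Sigma_w$ spell the subsequences of $w$. So $\Sigma_w$ is tame when the $\alpha_k$ are distinct. Notice also that $F\to U$ is tame iff $U$ and all the members of $F$ are.

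\begin{rmk}
Forgetting tracks turns $\sysS$ into the multiset system of \cite{Vial17}. Forgetting multiplicities too, keeping one premise per argument type and allowing weakening, gives the usual idempotent rules. Derivations of both systems translate into $\sysD$: choose a representative with tracks for each type, and observe that two representatives of one type are subtypes of each other. All these translations preserve unforgetfulness, and the new shadow maps to the old one. Hence the characterizations that we prove for both $\sysS$ and $\sysD$ hold for multisets and for sets.
\end{rmk}

\section{Dynamics}
\label{secDyn}

We work in $\sysD$. We write $\Gamma\vdash u:F$ when $\Gamma\vdash u:S$ is derivable for each member $S$ of $F$.

\begin{lem}[Subsumption]\label{lemSub}
Assume $\Gamma\vdash t:T$, $T\sub T'$, and $\Gamma'(x)\sub\Gamma(x)$ for all $x$ free in $t$. Then $\Gamma'\vdash t:T'$, by a derivation with the same tree.
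\end{lem}

\begin{proof}
Put $T'$ at the root and rebuild the contexts from $\Gamma'$, keeping the sequence type of each $\mathtt{abs}$-rule. The side conditions hold by transitivity.
\end{proof}

\begin{lem}[Inversion]\label{lemInv}
\begin{enumerate}
\item If $\Gamma\vdash\lambda x.r:T$, then $T=F\to U$ with $\Gamma,x:F\vdash r:U$.
\item If $\Gamma\vdash y\,t_1\ldots t_q:T$, then $\Gamma(y)$ has a member $F_1\to\cdots\to F_q\to U$ such that $U\sub T$ and $\Gamma\vdash t_i:F_i$ for all $i$.
\end{enumerate}
If the given derivation is tame, so are the resulting ones.
\end{lem}

\begin{proof}
(1) The premise is $\Gamma,x:F'\vdash r:U'$ with $F'\to U'\sub T$. So $T=F\to U$ with $F\sub F'$ and $U'\sub U$, and Lemma~\ref{lemSub} applies.

(2) We use induction on $q$, the case $q=0$ being $\mathtt{ax}$. For $q>0$, the premises give $y\,t_1\ldots t_{q-1}:F'\to U'$ and $t_q:F'$, with $U'\sub T$. The induction hypothesis gives a member $F_1\to\cdots\to F_{q-1}\to V$ with $V\sub F'\to U'$. So $V=F_q\to U$ with $F'\sub F_q$ and $U\sub U'$. Lemma~\ref{lemSub} gives $t_q:F_q$.

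In both cases, the new trees are subtrees of the old one, and each new type is a component or a suffix of an old type. So tameness is preserved.
\end{proof}

\begin{lem}[Substitution]\label{lemSubst}
If $\Gamma,x:F\vdash r:U$ and $\Gamma\vdash s:F$, then $\Gamma\vdash r[s/x]:U$.
\end{lem}

\begin{proof}
In the derivation of $r$, substitute $s$ for $x$ in the subjects and remove $x$ from the contexts. Each axiom for $x$ had a type $T$ with $S\sub T$ for some member $S$ of $F$. Replace it by the derivation of $s:S$, adjusted to $T$ and to the local context by Lemma~\ref{lemSub}.
\end{proof}

\begin{prop}[Subject Reduction]\label{propSR}
If $P$ derives $\Gamma\vdash t:T$ and $t\to t'$, then some $P'$ derives $\Gamma\vdash t':T$. Each right-hand type of $P'$ is a right-hand type of $P$, and likewise for members of contexts. If $P$ is tame, so is $P'$.
\end{prop}

\begin{proof}
Consider a subderivation $\Gamma_0\vdash(\lambda x.r)s:T_0$ at the position of the redex. It contains derivations of $\Gamma_0,x:F\vdash r:U$ and $\Gamma_0\vdash s:F'$, where $F\to U\sub F'\to U'$ and $U'\sub T_0$. Thus $F'\sub F$ and $U\sub T_0$. Lemmas~\ref{lemSub} and~\ref{lemSubst} give $\Gamma_0\vdash r[s/x]:T_0$. We obtain $P'$ by making this replacement in all these subderivations.

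The construction only copies right-hand types and members of contexts. Each infinite branch of $P'$ is eventually a copy of a path of $P$, with the same targets: it avoids the redex, or stays in a derivation of $r$, or enters a derivation of $s$ and stays there.
\end{proof}

\section{Tame Derivations and Unforgetfulness}
\label{secSound}

Tameness does not order the type variables, and it puts no bound on the width of types. It is enough for soundness because head reduction is only concerned with one target.

\begin{lem}\label{lemHN}
If $t$ has a tame derivation in $\sysD$, then $t$ is HN.
\end{lem}

\begin{proof}
Let $\alpha$ be the target of the conclusion. On tame types with target $\alpha$, the relation ``is a component of'' is well-founded. Let $\rho$ be its ordinal rank. We define $\sem T\subseteq\Lam$ for each tame $T$, and write $\sem F$ for the set of terms that belong to $\sem S$ for all members $S$ of $F$.
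\begin{itemize}
\item If the target of $T$ is not $\alpha$, then $\sem T=\Lam$.
\item Otherwise, by induction on $\rho(T)$, we put $u\in\sem T$ iff $u\,u_1\ldots u_j$ is HN for every finite $j\geqslant 0$ not exceeding the arity of $T$ and all $u_i\in\sem{\dom_i(T)}$.
\end{itemize}
Every term variable belongs to every $\sem T$. If $r[s/x]\in\sem T$, then $(\lambda x.r)s\in\sem T$. If $U$ has target $\alpha$, the elements of $\sem U$ are HN, and
\begin{equation}\label{eqArrow}
\sem{F\to U}=\{u\mid u\text{ is HN and }us\in\sem U\text{ for all }s\in\sem F\}.
\end{equation}

Next, $S\sub T$ implies $\sem S\subseteq\sem T$. This is trivial if the common target is not $\alpha$. Otherwise, we use induction on $\max(\rho(S),\rho(T))$. For each member $S'$ of $\dom_i(S)$, there is a member $T'\sub S'$ of $\dom_i(T)$. We have $\sem{T'}\subseteq\sem{S'}$, either trivially or by the induction hypothesis. So $\sem{\dom_i(T)}\subseteq\sem{\dom_i(S)}$, which gives the inclusion.

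We now show that $u\sigma\in\sem T$ for each judgment $\Gamma\vdash u:T$ of the derivation and each substitution $\sigma$ such that $\sigma(x)\in\sem{\Gamma(x)}$ for all $x$. This is trivial if the target of $T$ is not $\alpha$. On the judgments with target $\alpha$, the relation ``is a premise of'' is well-founded by tameness. So we may assume the claim for all the premises.
\begin{itemize}
\item For $\mathtt{ax}$, we have $\sigma(x)\in\sem S\subseteq\sem T$.
\item For $\mathtt{app}$, equation \eqref{eqArrow} gives $u\sigma\in\sem U\subseteq\sem T$.
\item For $\mathtt{abs}$, with premise $\Gamma,x:F\vdash r:U$, the term $r(\sigma[x\mapsto s])$ is in $\sem U$ for all $s\in\sem F$. Taking a fresh variable for $s$ shows that $(\lambda x.r)\sigma$ is HN. For arbitrary $s\in\sem F$, we get $((\lambda x.r)\sigma)\,s\in\sem U$. Hence $(\lambda x.r)\sigma\in\sem{F\to U}\subseteq\sem T$.
\end{itemize}
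At the root, the identity substitution shows that $t$ is HN.
\end{proof}

\begin{prop}\label{propSound}
If $t$ has a tame unforgetful derivation in $\sysD$, then $t$ is WN.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the set of terms having such a derivation, and let $t\in\mathcal U$. By Lemma~\ref{lemHN}, the head reduction of $t$ ends with some $\lambda x_1\ldots x_p.y\,t_1\ldots t_q$. This term is in $\mathcal U$ by Proposition~\ref{propSR}.

If $F\to U$ is positive, then $U$ is positive and the members of $F$ are negative. So Lemma~\ref{lemInv}(1) gives a tame unforgetful derivation of some $\Gamma\vdash y\,t_1\ldots t_q:T$. The member of $\Gamma(y)$ given by Lemma~\ref{lemInv}(2) is negative. So each $F_i$ has a member, this member is positive, and $t_i\in\mathcal U$. By coinduction, all the terms of $\mathcal U$ are HHN.
\end{proof}

\section{Typing the Run of a Term}
\label{secRun}

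In this section, $t$ is a WN term. We assume that its bound variables are pairwise distinct and distinct from its free variables. We build a derivation with one judgment for each step of the evaluation of $t$. No subject expansion is needed.

\subsection{The Run}

The \textbf{run} of $t$ is a tree whose vertices are called \textbf{instants}. An instant is \textbf{earlier} than its proper descendants, which are \textbf{later}. Each instant $v$ carries a triple $(t_v,e_v,\pi_v)$:
\begin{itemize}
\item $t_v$ is an occurrence of a subterm of $t$;
\item the environment $e_v$ maps the variables bound above $t_v$ to earlier instants;
\item the stack $\pi_v$ is a finite list of earlier instants $a$ such that $t_a$ is an application. We write $s_a$ for the argument of this application.
\end{itemize}
The root carries $(t,\emptyset,\varepsilon)$. The successors of $v$ are given by Krivine's machine, continued under abstractions and in the arguments of head variables:
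\[
\begin{array}{lll}
\text{kind of }v&\text{case}&\text{successors}\\\hline
\textbf{push}&t_v=u\,s&(u,\ e_v,\ v\cdot\pi_v)\\
\textbf{pop}&t_v=\lambda x.u,\ \pi_v=a\cdot\pi&(u,\ e_v[x\mapsto v],\ \pi)\\
\textbf{open}&t_v=\lambda x.u,\ \pi_v=\varepsilon&(u,\ e_v[x\mapsto v],\ \varepsilon)\\
\textbf{call}&t_v=x,\ e_v(x)\text{ pops }a&(s_a,\ e_a,\ \pi_v)\\
\textbf{fork}&t_v=x\text{ otherwise},\ \pi_v=a_1\cdots a_q&(s_{a_i},\ e_{a_i},\ \varepsilon)\text{ for }1\leqslant i\leqslant q
\end{array}
\]
In the second line, we say that $v$ \textbf{pops} $a$. The successor of a call \textbf{enters} $a$, and the $i$-th successor of a fork enters $a_i$. Calls and forks are the \textbf{variable instants}. A variable instant $d$ is \textbf{bound by} $b$ if $e_d(t_d)=b$.

A \textbf{start} is the root or a successor of a fork. A \textbf{segment} is the sequence of instants going from a start up to and including the next fork, if there is one. The \textbf{level} $n_v$ is the number of forks earlier than $v$.

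\begin{lem}\label{lemFinite}
Every segment is finite. Hence there are finitely many instants of each level.
\end{lem}

\begin{proof}
Take a fresh variable $z_b$ for each open instant $b$. By induction along the run, define a substitution $\sigma_v$ on the domain of $e_v$. We set $\sigma_v(x)=s_a\sigma_a$ if $e_v(x)$ pops $a$, and $\sigma_v(x)=z_b$ if $e_v(x)=b$ is open. For $\pi_v=a_1\cdots a_k$, set
\[R(v)=(t_v\sigma_v)\,(s_{a_1}\sigma_{a_1})\ldots(s_{a_k}\sigma_{a_k}).\]
A push or a call does not change $R$, and a pop performs one head step. If $v$ is open with successor $v'$, then $R(v)=\lambda z_v.R(v')$. If $v$ is a fork with successors $v_i$, then $R(v)=y\,R(v_1)\ldots R(v_q)$ for a variable $y$. Since $t$ is HHN, so is each $R(v)$.

Add the length of the head reduction of $R(v)$ to the number of leading abstractions of its result. This number decreases at pops and opens, and is unchanged at pushes and calls. So an infinite segment would eventually consist of pushes and calls.

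Let the \emph{age} of $v$ be the greatest distance from the root to an instant in the range of $e_v$, or $-1$ if this range is empty. A push preserves the age. A call decreases it, because the range of $e_a$ is earlier than $a$, which is earlier than $e_v(x)$. So the segment would eventually consist of pushes. This is impossible, because $t\in\Lam$.

The second claim follows, since forks have finitely many successors.
\end{proof}

A push $a$ is put on the stack only once, and stacks are emptied at forks. So exactly one of the following holds.
\begin{itemize}
\item[(A)] A unique instant $b$ pops $a$. The instants entering $a$ are then the successors of the variable instants bound by $b$, and these variable instants are all calls.
\item[(B)] The instant $a$ is still on the stack at the fork ending its segment. A single instant then enters $a$, and it is a successor of this fork.
\end{itemize}

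\subsection{Building a Derivation}
\label{subsecBuild}

We arrange the instants in a second tree $\mathcal T$, with the same root. The parent of $v$ in $\mathcal T$ is $a$ if $v$ enters $a$, and is its predecessor in the run otherwise. Thus:
\begin{itemize}
\item variable instants are leaves of $\mathcal T$;
\item a pop or an open has one child, which carries the body of the abstraction;
\item the children of a push $a$ are its successor, which carries the function, and the instants entering $a$, which carry $s_a$.
\end{itemize}
A child has the environment of its parent, extended at abstractions. So $e_v(x)$ is the ancestor of $v$ in $\mathcal T$ that carries the binder of $x$.

Fix type variables $o_0,o_1,\ldots$, not necessarily distinct, and an injection $\code\cdot$ from instants to tracks. For a push $a$, a pop or open $b$, and any instant $v$, define by corecursion
\begin{align*}
\Arg(a)&=(\code d\cdot T(v'))_{v'\text{ enters }a},\quad\text{where $d$ is the predecessor of $v'$ in the run},\\
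\Use(b)&=(\code d\cdot T(d))_{d\text{ bound by }b},\\
T(v)&=\Arg(a_1)\to\cdots\to\Arg(a_k)\to\Use(b_1)\to\cdots\to\Use(b_p)\to o_{n_v}.
\end{align*}
Here $\pi_v=a_1\cdots a_k$, and $b_1,\ldots,b_p$ are the open instants of the segment of $v$ from $v$ on ($v$ included), in order. These equations specify the target, the finite arity and the components of each $T(v)$, so they define types of $\sysS$.

For $x$ free in $t_v$, let $C_v(x)=(\code d\cdot T(d))_d$, where $d$ ranges over the instants with $t_d=x$ in the subtree of $\mathcal T$ at $v$. For other $x$, let $C_v(x)$ be empty. Let $P_t$ be the tree $\mathcal T$ with the judgment $C_v\vdash t_v:T(v)$ at each $v$.

\begin{lem}\label{lemDeriv}
\begin{enumerate}
\item $P_t$ is an unforgetful derivation of $\sysS$ typing $t$.
\item The children of $v$ in $\mathcal T$ are later than $v$. So are the instants that provide the components of $T(v)$.
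\end{enumerate}
\end{lem}

\begin{proof}
(1) The contexts obey the rules by definition, and there is no conflict of tracks since $\code\cdot$ is injective. Variable instants carry axioms. Let $v$ be another instant, with successor $v'$.
\begin{itemize}
\item If $v$ is a push, then $T(v')=\Arg(v)\to T(v)$, and $\Arg(v)$ lists the types of the argument premises.
\item If $v$ is open with $t_v=\lambda x.u$, then $C_{v'}(x)=\Use(v)$ and $T(v)=\Use(v)\to T(v')$.
\item If $v$ pops $a$ and $t_v=\lambda x.u$, then $C_{v'}(x)=\Use(v)$ and $T(v)=\Arg(a)\to T(v')$. A call has the same stack, remaining open instants and level as its successor, hence the same type. So $\Arg(a)=\Use(v)$ by (A).
\end{itemize}
Thus $P_t$ is a derivation.

A start has an empty stack, and the variable instants bound by open instants are forks. So the components of the type of a start are types of forks. At a fork, $p=0$, and by (B) each $\Arg(a_i)$ has exactly one member, which is the type of a start. By coinduction, the types of starts are positive and the types of forks are negative. The root is a start, and the members of its context are types of forks.

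(2) The first claim is clear. An instant entering some $a_i$ in $\pi_v$ is later than the pop or fork that removes $a_i$ from the stack, and this pop or fork is $v$ or is later than $v$. An instant bound by $b_j$ is later than $b_j$.
\end{proof}

\begin{prop}\label{propCompl}
For every staircase word $w$, every WN term has an unforgetful derivation in $\sysS$ whose shadow maps to $\Sigma_w$.
\end{prop}

\begin{proof}
Let $w=\alpha_1\alpha_2^2\ldots$. By Lemma~\ref{lemFinite}, we can choose $1\leqslant k_0<k_1<\cdots$ such that every segment of level $n$ has at most $k_n$ instants. Build $P_t$ with $o_n=\alpha_{k_n}$. If $v$ is the $j$-th instant of a segment of level $n$, let $h(v)$ be the position in $w$ of the $j$-th letter of block $k_n$. Then $T(v)$ has target $w_{h(v)}$, and $h$ increases strictly along the run.

Each vertex of the shadow comes from an instant $v$, as a judgment or as an occurrence of $T(v)$. Give it the value $h(v)$. By Lemma~\ref{lemDeriv}(2), values increase strictly along paths. Sending each vertex to the set of the values of its ancestors, itself included, maps the shadow to $\Sigma_w$.
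\end{proof}

\subsection{A Single Type}

Now let the $o_n$ be distinct. We define types $H_n$ and $A_n$, of arity $\omega$ and target $o_n$, by
\[H_n=N\to H_n,\qquad A_n=(2\cdot H_{n+1})\to A_n,\qquad N=((m+2)\cdot A_m)_{m\geqslant0}.\]
This follows the pattern of the types of normalizing and persistently normalizing terms in \cite{DHM}. Let $\Gamma_t$ give $N$ to each free variable of $t$.

The $H_n$ are positive and the $A_n$ are negative, so $\Gamma_t\vdash t:H_0$ is unforgetful. These types are tame, because a path alternates between the two families and changes its target whenever it leaves an $A_m$. Finally, $A_n\sub H_n$ for all $n$, by coinduction: we need a member of $N$ below $H_{n+1}$, and $A_{n+1}$ is one.

\begin{prop}\label{propH}
If $t$ is WN, then $\Gamma_t\vdash t:H_0$ has a tame derivation in $\sysD$.
\end{prop}

\begin{proof}
We use the tree $\mathcal T$ again. For $\pi_v=a_1\cdots a_k$, set
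\[T'(v)=\Arg'(a_1)\to\cdots\to\Arg'(a_k)\to H_{n_v},\]
where $\Arg'$ is defined from $T'$ as $\Arg$ was from $T$. The context at $v$ extends $\Gamma_t$. It gives $\Arg'(a)$ to $x$ if $e_v(x)$ pops $a$, and $N$ if $e_v(x)$ is open.

Pushes are instances of $\mathtt{app}$ and pops are instances of $\mathtt{abs}$. Opens are instances of $\mathtt{abs}$ because $H_n=N\to H_n$. A call has the type of its successor, which is a member of $\Arg'(a)$, so it is an instance of $\mathtt{ax}$. By (B), a fork $d$ of level $n$ has the type
\[(\code d\cdot H_{n+1})\to\cdots\to(\code d\cdot H_{n+1})\to H_n.\]
This type is above the member $A_n$ of $N$, because $A_n\sub H_n$. So forks are instances of $\mathtt{ax}$ too.

An infinite path of the shadow either reaches some $A_m$, which is tame, or follows later and later instants. In the second case, the levels tend to infinity by Lemma~\ref{lemFinite}. So the derivation is tame.
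\end{proof}

\section{The Characterization}
\label{secChar}

\subsection{A Test Term}

Let $c_0$ be the Church numeral zero, $\suc$ the successor combinator, and $c_{n+1}=\suc\,c_n$. The \emph{triangular} numbers are $0,1,3,6,10,\ldots$. Recursive functions are $\lambda$-definable \cite{Bar}, so there is a finite term $Q$, whose only free variable is $f$, such that
\[
Q\,c_i\,c_j\to^*
\begin{cases}
f&\text{if $i=j$ and $i$ is triangular},\\
I&\text{if $i=j$ and $i$ is not triangular},\\
\lambda z.\Omega&\text{if }i\neq j.
\end{cases}
\]
The last case is only used in \S\,\ref{subsecFinite}. We set
\[W=\lambda x\,m.\,Q\,m\,m\,(x\,x\,(\suc\,m)),\qquad Z_n=W\,W\,c_n,\qquad Z=Z_0.\]
Then $Z_n\to^2Q\,c_n\,c_n\,Z_{n+1}$. This term reduces to $f\,Z_{n+1}$ if $n$ is triangular, and to $Z_{n+1}$ otherwise. So the finite term $Z$ converges strongly to $f^\omega$, and it is WN.

\begin{prop}\label{propTest}
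For every unforgetful derivation of $Z$ in $\sysD$, some staircase maps to the tree of one of its types.
\end{prop}

\begin{proof}
Let $\Gamma$ be the context of the conclusion. Call a type $K$ of arity at least $2$ \emph{$n$-good} if $\Gamma\vdash W:K$ and ${}\vdash c_n:\dom_2(K)$. Since $c_n$ is closed, its context does not matter, by Lemma~\ref{lemSub}.

Let $G$ be the type given to the left occurrence of $W$. The two $\mathtt{app}$-rules at the root and Lemma~\ref{lemSub} show that $G$ is $0$-good and that
\begin{equation}\label{eqG}
\Gamma\vdash W:\dom_1(G).
\end{equation}

\emph{One iteration.} Let $K=F\to E\to U$ be $n$-good. We claim that $F$ has a member $M=F'\to E'\to U'$ such that $F\sub F'$ and ${}\vdash c_{n+1}:E'$, and such that $M$ has the target of $K$ if $n$ is not triangular.

Lemmas~\ref{lemInv}(1) and~\ref{lemSubst} give $\Gamma,x:F\vdash Q\,c_n\,c_n\,(x\,x\,c_{n+1}):U$. If $n$ is not triangular, subject reduction gives $x\,x\,c_{n+1}:U$ in this context. Otherwise it gives $f(x\,x\,c_{n+1}):U$. The members of $\Gamma(f)$ are negative, so $x\,x\,c_{n+1}$ still has some type, by Lemma~\ref{lemInv}(2).

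In both cases, apply Lemma~\ref{lemInv}(2) to $x\,x\,c_{n+1}$. We get a member $M=F'\to E'\to U'$ of $F$ with $\Gamma,x:F\vdash x:F'$ and ${}\vdash c_{n+1}:E'$. The former means $F\sub F'$. If $n$ is not triangular, we also get $U'\sub U$. This proves the claim.

\emph{All the subsequences.} We build letters $w_j$ and types $G_J$, starting with $G_\emptyset=G$. After stage $n$, the $G_J$ are defined for all $J\subseteq\{1,\ldots,n\}$, and the following holds.
\begin{itemize}
\item If $j\leqslant n$ exceeds all the elements of $J$, then $G_{J\cup\{j\}}$ is a member of $\dom_1(G_J)$ with target $w_j$.
\item The $G_J$ can be listed as $K_1,\ldots,K_r$, where $r=2^n$, so that $K_1=G$,
\[\dom_1(K_1)\sub\dom_1(K_2)\sub\cdots\sub\dom_1(K_r),\]
and $K_r$ is $n$-good, with target $w_n$ if $n\geqslant1$.
\end{itemize}
This holds for $n=0$. For the next stage, let $M_r$ be the member of $\dom_1(K_r)$ given by the claim, and let $w_{n+1}$ be its target. For $i=r-1,\ldots,1$, the inequality $\dom_1(K_i)\sub\dom_1(K_{i+1})$ provides a member $M_i$ of $\dom_1(K_i)$ with $M_i\sub M_{i+1}$. All the $M_i$ have target $w_{n+1}$. If $K_i$ is the entry for $J$, we set $G_{J\cup\{n+1\}}=M_i$.

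By the claim and by contravariance,
\[\dom_1(K_r)\sub\dom_1(M_r)\sub\dom_1(M_{r-1})\sub\cdots\sub\dom_1(M_1).\]
So the list $K_1,\ldots,K_r,M_r,\ldots,M_1$ is ordered as required. Its last entry $M_1$ is a member of $\dom_1(G)$, so $\Gamma\vdash W:M_1$ by \eqref{eqG}. Moreover $\dom_2(M_r)\sub\dom_2(M_1)$, so ${}\vdash c_{n+1}:\dom_2(M_1)$. Thus $M_1$ is $(n+1)$-good.

We have $w_{n+1}=w_n$ whenever $n$ is not triangular, so $w$ is a staircase word. Following the chosen members $G_J$ maps $\Sigma_w$ to the tree of $G$.
\end{proof}

\subsection{All the Sound and Complete Shadow Conditions}

Fix one of the systems $\sysS$ and $\sysD$. A shadow condition $\cC$ \textbf{accepts} a term if this term has a $\cC$-valid unforgetful derivation. It is \textbf{sound} if it accepts only WN terms, and \textbf{complete} if it accepts all the WN terms of $\Lam$.

\begin{theorem}\label{thClass}
In $\sysS$ as in $\sysD$, for every shadow condition $\cC$:
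\begin{enumerate}
\item $\cC$ is sound iff it does not accept $\Omega$, iff it contains no ray.
\item $\cC$ is complete iff it accepts $Z$, iff it contains a staircase.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that a derivation of $\sysS$ is one of $\sysD$ with the same shadow.

(1) A sound condition does not accept $\Omega$. Suppose that $\cC$ contains the ray labelled $\alpha$, and let $\gamma=(k\cdot\gamma)_{k\geqslant2}\to\alpha$. In $\sysS$, we derive $x:(k\cdot\gamma)_{k\geqslant2}\vdash xx:\alpha$, using axiom track $2$ for the function and axiom track $k+1$ for the argument on track $k$. Hence ${}\vdash\Delta:\gamma$ and ${}\vdash\Omega:\alpha$. This derivation is unforgetful. All its targets are $\alpha$, so the depth function maps its shadow to the ray, and $\cC$ accepts $\Omega$. Finally, if $\cC$ contains no ray, then no ray maps to an element of $\cC$. So $\cC$-valid derivations are tame, and $\cC$ is sound by Proposition~\ref{propSound}.

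(2) A complete condition accepts $Z$. If $\cC$ accepts $Z$, then by Proposition~\ref{propTest} a staircase maps to an element of $\cC$, and hence belongs to $\cC$. If $\cC$ contains a staircase, it is complete by Proposition~\ref{propCompl}.
\end{proof}

Since $\Omega$ and $Z$ are finite, the classification is the same if one only considers finite terms.

\begin{corol}
\begin{enumerate}
\item Tameness is sound and complete, and every sound shadow condition implies it.
\item Enumerate $\mathscr X$ without repetition as $\alpha_1,\alpha_2,\ldots$. Forbidding the finite words $\alpha_n^{n+1}$ along paths is sound and complete.
\item Partition $\mathscr X$ into finitely many classes. A shadow condition that only depends on the classes of the labels is not both sound and complete. In particular, no B\"uchi, parity or Muller condition on targets is.
\end{enumerate}
\end{corol}

\begin{proof}
The conditions of (1) and (2) contain no ray, and both contain the staircase of $\alpha_1\alpha_2^2\ldots$ for the enumeration of (2). We saw above that a condition containing no ray implies tameness. For (3), a complete condition contains some $\Sigma_w$. Infinitely many letters of $w$ lie in one class, and they are spelled by an infinite path of $\Sigma_w$. This path satisfies the condition, and so does the ray obtained by relabelling it within its class.
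\end{proof}

We can now state the characterization of weak normalization.

\begin{theorem}\label{thMain}
For every $t\in\Lam$, the following are equivalent.
\begin{enumerate}
\item $t$ is weakly normalizing.
\item $t$ has a tame unforgetful derivation in $\sysS$.
\item $t$ has a tame unforgetful derivation in $\sysD$.
\item $\Gamma_t\vdash t:H_0$ has a tame derivation in $\sysD$.
\end{enumerate}
If $t$ is finite, a derivation of $t$ is tame iff its types are. In particular, a finite closed term $t$ is HHN iff ${}\vdash t:H_0$ is derivable inductively by the rules of $\sysD$ over tame types.
\end{theorem}

\begin{proof}
Item 1 implies item 2 by Proposition~\ref{propCompl}, applied with distinct $\alpha_k$. It implies item 4 by Proposition~\ref{propH}. Each of items 2 and 4 implies item 3, which implies item 1 by Proposition~\ref{propSound}. The last claims hold because derivations of finite terms have finite height.
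\end{proof}

\begin{rmk}
Item 4 needs both infinite arities and subtyping. A type $H$ common to all the terms $\lambda x_1\ldots x_p.x_p$ has arity $\omega$. Without subtyping, its $p$-th suffix would be a member of $\dom_p(H)$ for each $p\geqslant1$, and these suffixes would form a ray.
\end{rmk}

\subsection{Infinite Intersections Are Needed}
\label{subsecFinite}

Proposition~\ref{propTest} shows that types of infinite depth are necessary. So are types of infinite width, whatever is required of the types and of the conclusion.

\begin{theorem}\label{thFinite}
Let $\mathcal A$ be any set of types $T$ whose sequence types $\dom_i(T)$ all have finitely many tracks, and let $\mathcal J$ be any set of pairs $(\Gamma,T)$. Consider the finite terms $t$ such that, for some $(\Gamma,T)\in\mathcal J$, the judgment $\Gamma\vdash t:T$ has a derivation in $\sysD$ with all its types in $\mathcal A$. If $Z$ is one of these terms, then so is a term that is not HHN.
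\end{theorem}

\begin{proof}
Such a derivation of $Z$ has finite height and is finitely branching. So its right-hand types form a finite set $\mathcal F$. Let $\tau(n)$ be the set of the $U\in\mathcal F$ such that ${}\vdash c_n:U$ has a derivation with types in $\mathcal A$. There are $i\neq j$ with $\tau(i)=\tau(j)$.

We have $Z\to^*f^k(Q\,c_i\,c_i\,Z_{i+1})$ for some $k$. By Proposition~\ref{propSR}, this reduct has a derivation with the same $(\Gamma,T)$, with types in $\mathcal A$ and with right-hand types in $\mathcal F$. By Lemma~\ref{lemSub}, each subderivation typing the second argument $c_i$ of $Q$ has its type in $\tau(i)$, and can be replaced by one typing $c_j$. This types $f^k(Q\,c_i\,c_j\,Z_{i+1})$. By Proposition~\ref{propSR} again, its reduct $f^k(\Omega)$ is one of the terms considered, and it is not HHN.
\end{proof}

\section{Conclusion}

Weak normalization in $\Lam$ is characterized by the ordinary intersection type rules, once infinite paths with constant target are excluded. Sequences, approximations and grades are not needed. Among shadow conditions, soundness and completeness are each decided by one finite term, and the answer is the same for every representation of intersection considered here.

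The classification does not cover conditions that see more than targets, such as approximability itself. We also leave open which shadow conditions are preserved by infinite reductions and expansions, since our proofs use neither.

\appendix

\section{Comparison with Approximability}
\label{appApprox}

In a derivation $P$ of $\sysS$, tracks give an address to each occurrence of a type symbol. An \textbf{approximation} of $P$ is a derivation obtained by keeping some of these occurrences, at the same addresses. The derivation $P$ is \textbf{approximable} if each finite set of occurrences lies in a finite approximation \cite{Vial17}.

\begin{prop}\label{propApprox}
\begin{enumerate}
\item Every approximable derivation can be made tame by changing only the type variables written at its occurrences. This does not affect unforgetfulness.
\item The derivation $P_t$ of \S\,\ref{subsecBuild} is approximable.
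\end{enumerate}
\end{prop}

\begin{proof}
(1) There are countably many occurrences. So approximability gives an increasing sequence of finite approximations $P_0,P_1,\ldots$ that exhausts $P$. Take distinct variables $o_n$. At each occurrence of a type variable, write $o_n$, where $n$ is least such that this occurrence is in $P_n$.

The only constraint that the rules put on type variables is that certain pairs of occurrences, determined by their addresses, carry the same variable. Each $P_n$ is a derivation, so it contains both occurrences of such a pair or neither. Hence the result is a derivation. Each $o_n$ occurs finitely often in it, so it is tame.

(2) Repeat the definitions of \S\,\ref{subsecBuild} with only the instants of level at most $n$, in $\mathcal T$ and in all the families $\Arg(a)$, $\Use(b)$ and $C_v(x)$. A call has the level of its successor, so $\Arg(a)=\Use(b)$ still holds when $b$ pops $a$. The other verifications are unchanged, and we obtain an approximation of $P_t$. It is finite by Lemmas~\ref{lemFinite} and~\ref{lemDeriv}(2). These approximations increase with $n$. They exhaust $P_t$, since the address of an occurrence involves finitely many instants.
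\end{proof}

Vial's theorem follows. Item 1 and Theorem~\ref{thMain} give its soundness part. Item 2 and Lemma~\ref{lemDeriv} give its completeness part.

The converse of item 1 fails. Type $f^\omega$ by giving the type $(2\cdot o_{n+1})\to o_n$ to the $n$-th occurrence of $f$, with distinct $o_n$, and add $x:(2\cdot o_0)$ to every context on the infinite branch. This derivation is tame and unforgetful. Whatever variables are written in it, no finite approximation contains the type of $x$, because no axiom introduces it.

\end{document}
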